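\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A sharp significance level for\\ cosmological natural selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cosmological natural selection (CNS) is said to be falsified if a change of
parameters would significantly increase the production of black holes. This
criterion is here given a significance level. Suppose mutations are unbiased,
occur in every direction and are no broader than a standard Gaussian. Suppose a
unit step changes the logarithm of the number of black holes by at most
$\epsilon$, and that of the number of observers by at most $\kappa$. An explicit
bound is proved on the probability that an observer's universe can be improved by
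a factor $e^s$. It is uniform over landscapes, mutation laws and initial
conditions, and it does not require equilibrium if the cutoff on generations is
soft.

For limiting ensembles the worst case probability is
$\exp[-(I+o(1))/\epsilon]$, with
$I=\frac16(\sqrt{2s}-\kappa)^2(2\sqrt{2s}+\kappa)$ for $\kappa\le\sqrt{2s}$. For
larger $\kappa$, weighting by observers can reverse the prediction.

The consequences of the heavy neutron stars for CNS are then worked out.
\end{abstract}

\tableofcontents

\section{Introduction}

A theory that predicts a probability distribution is refuted by a single
observation only if it makes that observation very improbable. The purpose of this
paper is to find out how improbable, in the case of cosmological natural
selection. I will give the outline of the argument first.

Smolin\cite{alt} argued that the anthropic principle makes no falsifiable
predictions, but that other multiverse theories can. His example was
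CNS\cite{evolve}, in which a universe with parameters $p$ has on average $F(p)$
children, one for each black hole, with slightly altered parameters. By appeal to
population biology he drew the conclusion

\begin{itemize}
\item $\cal S$: Moving away from our parameters in any direction, one meets a
significant fall in $F$ before any significant rise.
\end{itemize}

It is not said how large a rise is significant, how often $\cal S$ fails when the
theory is true, or whether it survives counting observers in place of universes.
The last point matters because sensitivity to the choice of ensemble is the chief
charge that \cite{alt} brings against the principle of mediocrity.

Measure the parameters in units of the size of a mutation. Let $\epsilon$ bound
the slope of $\ln F$, and let $\kappa$ bound the slope of the logarithm of the
number of observers. Under the hypotheses of section 3, I will show that $\cal S$
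can be replaced by

\begin{itemize}
\item ${\cal S}'$: The probability that an observer lives in a universe whose
fitness could be raised by more than a factor $e^s$ is at most
$\exp[-(I(s,\kappa)-o(1))/\epsilon]$ as $\epsilon\to0$, where
\begin{equation}\label{rate}
I(s,\kappa)=
\begin{cases}
\frac16\,(\sqrt{2s}-\kappa)^2\,(2\sqrt{2s}+\kappa), & \kappa\le\sqrt{2s},\\
0, & \kappa>\sqrt{2s}.
\end{cases}
\end{equation}
No larger function than $I$ will do.
\end{itemize}

Theorem \ref{main} gives the bound with explicit constants, for an ensemble of
finite age. Theorem \ref{sharp} shows that the exponent is the best possible.

The idea is this. The recent ancestors of a typical universe resembled it, so its
fitness cannot be much below the growth rate of the ensemble. Its descendants can
reach any nearby improvement, so the improved fitness cannot be much above that
growth rate. The growth rate depends on parts of the multiverse of which we know
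nothing, and may change with time. But when the two statements are combined by
H\"older's inequality it cancels.

\section{The problem with the prediction $\cal S$}

\subsection{Previous criticisms and refinements}

Vilenkin\cite{vilenkin}, following Vaas\cite{vaas}, pointed out that CNS gives only
a distribution, so that it needs an assumption of typicality just as anthropic
reasoning does. Smolin\cite{status} replied that the distribution is so far from
random that the ambiguities of anthropic reasoning do not arise. He also allowed
that one improvable parameter might not refute the theory. Neither side gave a
bound. We will see that the reply is right below a definite value of $\kappa$ and
can fail above it.

Gardner and Conlon\cite{gc} related CNS to an optimization program by means of
Price's equation. The closest work to the present one is that of
Altenberg\cite{altenberg}, who treated CNS as a branching process with finitely
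many types. He proved that, other things being equal, the most faithful law of
inheritance takes over. He inferred that a failure to maximize $F$ need not
falsify the theory, since fitness may have been traded for fidelity. He also
stressed, crediting Vilenkin, that no falsifiable prediction is possible without
some knowledge of the mutations. Section 3 states how much knowledge suffices, and
section 4.5 limits the trade.

\subsection{What is borrowed}

It is well known that, as mutations become small, a population at equilibrium
concentrates on the fittest types, with exponentially small
tails\cite{burger,djmp}. For Gaussian mutations on a linear slope and $\kappa=0$,
the exponent (\ref{rate}) is the familiar tail of the Airy function. The use of
paths to bound such tails comes from the theory of Schr\"odinger
operators\cite{agmon,carmona}. The importance of the distribution of ancestors is
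explained in \cite{hermisson}, and the fact that a descendant's line cannot outgrow
its ancestor's appears, for example, in \cite{harris}.

What is new, to my knowledge, is the inequality that removes the growth rate
without assuming equilibrium, the resulting bound uniform over landscapes and
mutation laws, and the exact worst case exponent in the presence of observer
weighting.

\section{The ensemble}

The space of parameters is ${\cal P}=\mathbb R^d$. A child of $p$ has parameters
$p+\xi$, and the law of $\xi$ may depend measurably on $p$. Let
$X_j=X_0+\xi_1+\dots+\xi_j$ be the resulting Markov chain, and let $\E_p$ be the
expectation when $X_0=p$. Throughout, $g$ is a standard Gaussian vector.

The ensemble is defined by average numbers of universes. Let the measure $N_n$
give these numbers in generation $n$, with $N_0$ arbitrary. If we put
$(M\phi)(p)=F(p)\,\E_p\phi(p+\xi)$, then for $\phi\ge0$
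\begin{equation}\label{fk}
\int\phi\,dN_{n+m}=\int M^m\phi\,dN_n,\qquad
M^m\phi(p)=\E_p\Big[\phi(X_m)\prod_{j=0}^{m-1}F(X_j)\Big].
\end{equation}

To get probabilities we weight a universe by $w(p)>0$, which may be its number of
observers or galaxies, or simply $1$. We weight generation $n$ by a cutoff
$f(n)>0$. Thus
\begin{equation}\label{census}
\Prob(n,dp)=\frac1Z f(n)\,w(p)\,N_n(dp),\qquad Z=\sum_{n\ge0}f(n)\int w\,dN_n ,
\end{equation}
where we require $0<Z<\infty$. There are four hypotheses.

\begin{itemize}
\item {\bf H1} {\it Mutations are unbiased, of at most unit size, and occur in all
directions.} There is a $c\in(0,1]$ such that for every $p$, every convex function
$\Phi$ and every vector $u$,
\[
\text{(a)}\ \ \E_p\Phi(\xi)\le\E\,\Phi(g),\qquad
\text{(b)}\ \ \E_p\,e^{u\cdot\xi}\ge\cosh(c|u|).
\]
\item {\bf H2} {\it Mutations have small effects.} $V=\ln F$ satisfies
$|V(p)-V(q)|\le\epsilon|p-q|$.
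\item {\bf H3} {\it The weight has bounded slope.}
$|\ln w(p)-\ln w(q)|\le\kappa|p-q|$.
\item {\bf H4} {\it The cutoff is soft on a scale of $L$ generations.} The sequence
$\ln f(n)+n^2/2L^2$ is convex.
\end{itemize}

{\bf H1} and {\bf H2} are a precise form of the hypothesis of small random changes
in \cite{alt}. {\bf H1} holds for centered Gaussian steps whose covariance varies
in any way between $c^2$ and $1$. It also allows discrete steps. By a theorem of
van Handel\cite{vh}, any centered $\xi$ with
$\Prob(|u\cdot\xi|>x)\le2e^{-x^2/2}$ for all unit $u$ and $x\ge0$ satisfies (a)
after rescaling by a universal constant. Any symmetric $\xi$ with covariance at
least $c^2$ satisfies (b), by Jensen's inequality applied to each even moment.

{\bf H3} does not limit the total variation of $w$. It permits a ratio
$e^{\kappa s/\epsilon}$ between two universes whose fitnesses differ by $e^s$.

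{\bf H4} holds for a Gaussian window of width $L$ about any generation. It
expresses our ignorance of which generation we belong to.\footnote{Some such
hypothesis is needed. Take Gaussian steps, $w=1$, $N_0$ concentrated at the origin
and $V=\epsilon\min(p_1,D)$. For any fixed $n$, as $D\to\infty$ almost all of
generation $n$ is still far down the slope. So no bound uniform over landscapes
can hold in one exactly specified generation.} The usual limit $n\to\infty$ will
be obtained as a consequence.

\section{How does natural selection make predictions?}

Let $B_{s,R}$ be the open set of universes that can be improved by more than a
factor $e^s$ within a distance $R$,
\[
B_{s,R}=\{p:\ F(q)>e^sF(p)\ \text{for some $q$ with}\ |q-p|<R\}.
\]
Define
\begin{gather}
\ell=\frac32\Big(\frac{\epsilon d}{c}\Big)^{2/3},\qquad
\gamma=2\Big(\frac{\epsilon^2}{c^2d}\Big)^{1/3},\qquad
\Gamma=\frac{(\kappa+\gamma R)^2}{2\gamma},\label{consts}\\
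A_k=\frac12\sum_{i=1}^k(\kappa+\epsilon i)^2
+\sqrt d\,\Big(\kappa\sqrt k+\epsilon\sum_{i=1}^k\sqrt i\Big),\qquad
J_k=k(s-\ell)-A_k .\label{AJ}
\end{gather}

\begin{theorem}\label{main}
Assume {\bf H1}--{\bf H4} and $0<\epsilon\le c\min(1/d,1/64)$. For all $s,R>0$ and
every integer $k\ge1$ with $J_k\ge0$,
\begin{equation}\label{bound}
\Prob\big(n\ge k,\ p\in B_{s,R}\big)\le
\exp\Big[-J_k+\frac kL\sqrt{2(J_k+\Gamma)}\,\Big].
\end{equation}
\end{theorem}

The condition $n\ge k$ sets aside universes with too few ancestors to have been
selected. Nothing is assumed about the initial ensemble, the number or height of
the peaks of $F$, or the reversibility of the mutations.

Say that the model has a {\it limiting ensemble} $\rho$ if $F$ is bounded,
$0<\int w\,dN_0<\infty$, and the distributions $\rho_n=wN_n/\int w\,dN_n$ converge
weakly to a probability distribution $\rho$. Put
$B_s=\{p:F(p)<e^{-s}\sup F\}$.

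\begin{corollary}\label{limit}
Assume {\bf H1}--{\bf H3} and $0<\epsilon\le c\min(1/d,1/64)$. Any limiting ensemble
satisfies $\rho(B_s)\le e^{-J_k}$ for all $k\ge1$.
\end{corollary}

So the prediction is local at finite age and global in the limit. We prove these
statements in the next four subsections.

\subsection{What the ancestors tell us}

\begin{lemma}\label{back}
$M^k(wF^{-k})\le e^{A_k}\,w$ everywhere.
\end{lemma}

\begin{proof}
By (\ref{fk}), {\bf H2} and {\bf H3},
\[
\frac{M^k(wF^{-k})(z)}{w(z)}
=\E_z\Big[\frac{w(X_k)}{w(X_0)}\prod_{j=0}^{k-1}\frac{F(X_j)}{F(X_k)}\Big]
\le\E_z\,e^{\Phi(\xi_1,\dots,\xi_k)},
\]
where
\[
\Phi=\kappa|\xi_1+\dots+\xi_k|+\epsilon\sum_{j=0}^{k-1}|\xi_{j+1}+\dots+\xi_k| .
\]
The function $e^\Phi$ is convex. Condition on $\xi_1,\dots,\xi_{k-1}$. By
{\bf H1}(a), replacing $\xi_k$ by an independent Gaussian $g_k$ does not lower the
expectation. Averaging over $g_k$ leaves a convex function of the earlier steps,
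so we may go on until all the steps are independent Gaussians.\footnote{This
successive replacement is a known device; see for example \cite{dp}.}

The step $\xi_i$ occurs in $i$ terms of the sum. Hence $\Phi$ is Lipschitz on
$\mathbb R^{kd}$ with a constant $\Lambda$ given by
$\Lambda^2=\sum_i(\kappa+\epsilon i)^2$. The Gaussian concentration inequality
(\cite{blm}, Theorem 5.5) states that any $\Lambda$-Lipschitz function of
independent standard Gaussians obeys $\ln\E e^\Phi\le\E\Phi+\Lambda^2/2$. A sum of
$i$ of the $g_j$ has mean length at most $\sqrt{id}$. This bounds $\E\Phi$ and
gives $A_k$.
\end{proof}

\subsection{What the descendants tell us}

\begin{lemma}\label{forward}
If $p\in B_{s,R}$ and $m\ge1$, then
$M^mw(p)\ge e^{m(s-\ell)-\Gamma}F(p)^m\,w(p)$.
\end{lemma}

\begin{proof}
Let $q$ be an improvement on $p$ as in the definition of $B_{s,R}$. Put $x=z-q$ and
$\phi(z)=e^{-\gamma|x|^2/2}$. We first show that
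\begin{equation}\label{sub}
M\phi\ge e^{V(q)-\ell}\phi .
\end{equation}
By the Cauchy--Schwarz inequality and both parts of {\bf H1},
\[
\frac{\E_z\phi(z+\xi)}{\phi(z)}=\E_z\,e^{-\gamma x\cdot\xi-\gamma|\xi|^2/2}
\ge\frac{(\E_z\,e^{-\gamma x\cdot\xi/2})^2}{\E_z\,e^{\gamma|\xi|^2/2}}
\ge(1-\gamma)^{d/2}\cosh^2y ,
\]
with $y=c\gamma|x|/2$. Let $h=(\epsilon d/c)^{1/3}$ and $b=h/2$. Then
$\gamma=2h^2/d$ and $\epsilon|x|=2by$. The assumption on $\epsilon$ gives $b<1$ and
$\gamma\le1/8$. The Legendre transform of $\ln\cosh$ is
\[
\sup_y\,(by-\ln\cosh y)=\sum_{j\ge1}\frac{b^{2j}}{2j(2j-1)}\le b^2\ln2 .
\]
Since $V(z)\ge V(q)-2by$, we find
\[
\ln\frac{M\phi(z)}{\phi(z)}\ge V(q)-2b^2\ln2-\frac{d\gamma}{2(1-\gamma)}
\ge V(q)-h^2\Big(\frac{\ln2}2+\frac87\Big)\ge V(q)-\ell ,
\]
which is (\ref{sub}).

Next, $\kappa|x|\le\kappa^2/2\gamma+\gamma|x|^2/2$, so {\bf H3} gives
$w\ge w(q)\,e^{-\kappa^2/2\gamma}\phi$. As $M$ preserves inequalities,
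\[
M^mw(p)\ge w(q)\,e^{-\kappa^2/2\gamma}\,e^{m(V(q)-\ell)}\,\phi(p).
\]
It remains to insert $w(q)\ge e^{-\kappa R}w(p)$, $\phi(p)\ge e^{-\gamma R^2/2}$
and $V(q)>V(p)+s$.
\end{proof}

\subsection{Why the growth rate of the multiverse drops out}

The next lemma uses only {\bf H4}. It holds for any space of theories and any law
of mutation.

\begin{lemma}\label{holder}
Let $k,m\ge1$ and $\theta=k/(k+m)$, and let $B$ be a measurable set. Suppose that
$M^k(1_BwF^{-k})\le e^Aw$ everywhere, and that $M^mw\ge e^GF^mw$ on $B$. Then
\[
\Prob(n\ge k,\ p\in B)\le\exp\Big[(1-\theta)A-\theta G+\frac{km}{2L^2}\Big].
\]
\end{lemma}

\begin{proof}
By (\ref{fk}) the two assumptions give
\begin{align*}
\Sigma_-&:=\sum_{n\ge k}f(n-k)\int_BwF^{-k}\,dN_n
\le e^A\sum_{n\ge k}f(n-k)\int w\,dN_{n-k}=e^AZ,\\
\Sigma_+&:=\sum_{n\ge k}f(n+m)\int_BwF^{m}\,dN_n
\le e^{-G}\sum_{n\ge k}f(n+m)\int w\,dN_{n+m}\le e^{-G}Z .
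\end{align*}
We have $(1-\theta)k=\theta m$ and $(1-\theta)k^2+\theta m^2=km$. So {\bf H4} gives,
for $n\ge k$,
\[
f(n)\le e^{km/2L^2}\,\big[f(n-k)F(p)^{-k}\big]^{1-\theta}\,
\big[f(n+m)F(p)^m\big]^{\theta},
\]
in which the powers of $F(p)$ cancel. Integrate against $w\,dN_n$ over $B$ and sum
over $n\ge k$. H\"older's inequality yields
$Z\,\Prob(n\ge k,\,p\in B)\le e^{km/2L^2}\Sigma_-^{1-\theta}\Sigma_+^\theta$, and $Z$
cancels too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{back} and \ref{forward} we may take $A=A_k$ and
$G=m(s-\ell)-\Gamma$. The exponent in Lemma \ref{holder} becomes
\[
-J_k+\frac{k\,(J_k+\Gamma)}{k+m}+\frac{km}{2L^2}.
\]
Let $m_*=L\sqrt{2(J_k+\Gamma)}$. If $m_*\ge1$, take $m=\lfloor m_*\rfloor$. Then
$m\le m_*\le k+m$, so each of the last two terms is at most
$(k/2L)\sqrt{2(J_k+\Gamma)}$. If $m_*<1$, the exponent in (\ref{bound}) is
$-J_k+2k(J_k+\Gamma)/m_*\ge0$ and there is nothing to prove.
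\end{proof}

\subsection{The limit of many generations}

\begin{proof}[Proof of Corollary \ref{limit}]
We may assume $J_k\ge0$. Since $Mw\le(\sup F)(\E e^{\kappa|g|})\,w$, the numbers
$\int w\,dN_n$ grow at most exponentially. Hence $f(n)=e^{-(n-n_0)^2/2L^2}$ gives a
finite $Z$. Let $n_0\to\infty$ at fixed $L$. The probability of any fixed
generation tends to zero, because its ratio to that of the next is proportional to
$e^{-n_0/L^2}$. It follows that $\liminf_n\rho_n(B_{s,R})$ is at most the right
side of (\ref{bound}). Letting $L\to\infty$ bounds it by $e^{-J_k}$. As $B_{s,R}$ is
open, weak convergence gives $\rho(B_{s,R})\le\liminf_n\rho_n(B_{s,R})$. Finally,
$B_{s,R}$ increases to $B_s$ as $R\to\infty$.
\end{proof}

\subsection{How much fitness can be traded for fidelity?}

The loss $\ell$ grows as $c\to0$. This seems to leave room for Altenberg's
objection, that we may live in a region of low fitness where inheritance is nearly
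perfect. For small isotropic Gaussian mutations it does not.

\begin{corollary}\label{fid}
Let $\xi=\sigma g$, where $\sigma\in[0,1]$ is independent of $g$ and has a law
depending on $p$, with $\inf_p\E_p\sigma^2>0$. Assume {\bf H2} and {\bf H3}. Then
for any $\epsilon>0$ the conclusion of Corollary \ref{limit} holds with $\ell$
replaced by
\[
\ell'=\tfrac32\big[\tfrac12d(d+4)\,\epsilon^2\big]^{1/3}.
\]
\end{corollary}

As $\sigma=0$ is allowed, both the frequency and the size of mutations may vary
over the landscape, by any finite factor.

\begin{proof}
Put $c^2=\inf_p\E_p\sigma^2$. Jensen's inequality gives {\bf H1}(a), so Lemma
\ref{back} holds. Let $\mu$ be the lowest Dirichlet eigenvalue of $-\nabla^2$ on
the unit ball. The trial function $1-|x|^2$ gives $\mu\le d(d+4)/2$. Let $\phi$ be
the ground state on the ball of radius $r=(\mu/\epsilon)^{1/3}$ about $q$, with
maximum $1$, extended by zero.

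Regard $\sigma g$ as Brownian motion at time $\sigma^2\le1$. Discarding the paths
that leave the ball gives $\E_z\phi(z+\xi)\ge e^{-\mu/2r^2}\phi(z)$. In the ball
$V\ge V(q)-\epsilon r$, and
$\epsilon r+\mu/2r^2=\frac32(\mu\epsilon^2)^{1/3}\le\ell'$. So (\ref{sub}) holds
with $\ell'$.

Since $\sigma^2\ge c^2/2$ with probability at least $c^2/2$, there is a $\delta>0$,
depending only on $c,d,r,R$, with $M\phi(p)\ge\delta F(p)$ whenever $|p-q|<R$. Also
$w\ge e^{-\kappa(R+r)}w(p)\,\phi$. Using
$M^m\phi\ge e^{(m-1)(V(q)-\ell')}M\phi$, we obtain Lemma \ref{forward} with $\ell'$
for $\ell$ and $\kappa(R+r)+s-\ln\delta$ for $\Gamma$. The rest of the proof is
unchanged, and the value of $\Gamma$ disappears when $L\to\infty$.
\end{proof}

\section{When does counting observers overturn the prediction?}

Fix $d$, $c$, $s>0$ and $\kappa\ge0$. Let $\alpha(\epsilon)$ be the supremum of
$\rho(B_s)$ over all models that satisfy {\bf H1}--{\bf H3} and have a limiting
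ensemble. This is the significance level of the test that rejects CNS when an
improvement by more than $e^s$ is found.

\begin{theorem}\label{sharp}
With $I$ given by (\ref{rate}),
\[
\lim_{\epsilon\to0}\,\epsilon\ln\alpha(\epsilon)=-I(s,\kappa).
\]
Moreover, if $\kappa>\sqrt{2s}$ then $\alpha(\epsilon)\to1$.
\end{theorem}

In the proof we write $a=\sqrt{2s}$ and use the identity
\begin{equation}\label{id}
\tfrac13a^3-\kappa s+\tfrac16\kappa^3=\tfrac16(a-\kappa)^2(2a+\kappa).
\end{equation}

\subsection{The upper bound}

Only $\kappa<a$ needs an argument. Take $k=\lfloor(a-\kappa)/\epsilon\rfloor$ in
Corollary \ref{limit}. We have $\ell\to0$, and the terms of $A_k$ containing
$\sqrt d$ are $O(\epsilon^{-1/2})$. Therefore
\[
\epsilon J_k\to\int_\kappa^a\big(s-\tfrac12t^2\big)\,dt=I(s,\kappa).
\]
The same exponent holds at finite age. If $R=O(1/\epsilon)$ then
$\Gamma=O(\epsilon^{-4/3})$, and the correction in (\ref{bound}) is $o(1/\epsilon)$
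as soon as $L\,\epsilon^{2/3}\to\infty$.

\subsection{A landscape that attains it}

Take $\xi=g$, $F=e^{-\epsilon|p|}$ and $w=e^{\kappa|p|}$. (A constant factor in $F$
does not affect $\rho$.) Then $B_s=\{|p|>s/\epsilon\}$.

Let $K$ be convolution with the Gaussian density. The operator $T=F^{1/2}KF^{1/2}$
on $L^2(\mathbb R^d)$ has a symmetric, strictly positive, square integrable kernel.
By the Perron--Frobenius theorem for such operators (\cite{rs}, Theorem XIII.43),
its norm $\lambda\le1$ is a simple eigenvalue with a positive eigenfunction $v$.
Being unique, $v$ is rotation invariant. The function $\psi=F^{-1/2}v$ obeys
\begin{equation}\label{stat}
\lambda\psi=K(F\psi).
\end{equation}
It is integrable because $F\psi=F^{1/2}v$ is, and we normalize it to a probability
density. Choosing $N_0=\psi$ gives $N_n=\lambda^n\psi$.

As $\epsilon\to0$, $\langle u,Tu\rangle\to\langle u,Ku\rangle$ for each fixed
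$u\in L^2$. Since $\|K\|=1$, it follows that $\lambda\to1$. Integrating
(\ref{stat}) gives $\int(1-F)\psi=1-\lambda$. So for every $\delta>0$,
\begin{equation}\label{bulk}
\psi\{|p|\le\delta/\epsilon\}\to1 .
\end{equation}

We need two estimates. For each fixed $t>0$,
\begin{align}
\int e^{t|p|}\psi&\le\exp\big[(\tfrac16t^3+o(1))/\epsilon\big],\label{up}\\
\psi\{|p|>t^2/2\epsilon\}&\ge\exp\big[-(\tfrac13t^3+o(1))/\epsilon\big].\label{low}
\end{align}

To prove (\ref{up}), put $Y(t)=\int e^{tp_1}\psi$. By (\ref{stat}),
\[
\lambda Y(t)=e^{t^2/2}\int e^{tp_1-\epsilon|p|}\psi
\le e^{t^2/2}\,Y\big(\max(t-\epsilon,0)\big).
\]
Iterating $\lceil t/\epsilon\rceil$ times, and using $Y(0)=1$ and $\lambda\to1$, we
find that $Y(t)$ is finite and $\epsilon\ln Y(t)\le t^3/6+o(1)$. For any $\delta>0$
there is a finite set of unit vectors $u_i$ with
$|p|\le(1+\delta)\max_iu_i\cdot p$ for all $p$. By rotation invariance the left
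side of (\ref{up}) is then at most a constant times $Y((1+\delta)t)$. Let
$\delta\to0$.

To prove (\ref{low}), take $\tau>t$, $0<\delta<(\tau^2-t^2)/4$ and
$k=\lceil\tau/\epsilon\rceil$. By (\ref{fk}) and $\lambda\le1$, the left side is at
least
\[
\int_{|z|\le\delta/\epsilon}\psi(z)\;
\E_z\Big[e^{-\epsilon\sum_{j<k}|X_j|}\;1_{\{|X_k|>t^2/2\epsilon\}}\Big]dz .
\]
Change variables to $\xi_i=\epsilon i\,e_1+g_i$, with $e_1$ the first basis vector.
This expresses the expectation as one over standard Gaussians $g_i$, with the extra
factor
\[
\exp\Big[-U-\tfrac12\sum_{i\le k}\epsilon^2i^2\Big],\qquad
U=\sum_{i\le k}\epsilon i\,g_i\cdot e_1 .
\]
Both $U$ and $g_1+\dots+g_k$ have mean square $O(1/\epsilon)$. By the inequalities
of Chebyshev and Kolmogorov, the event that $|U|$ and all the $|g_1+\dots+g_j|$,
$j\le k$, are at most $\delta/\epsilon$ has probability tending to one. On this
event
\[
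|X_j-\tfrac12\epsilon j(j+1)e_1|\le2\delta/\epsilon ,
\]
so that $|X_k|>t^2/2\epsilon$ and
$\epsilon\sum_{j<k}|X_j|\le\epsilon^2k^3/6+2\delta k$. Together with (\ref{bulk})
this gives
\[
\liminf_{\epsilon\to0}\ \epsilon\ln\psi\{|p|>t^2/2\epsilon\}
\ge-\tfrac13\tau^3-(2\tau+1)\delta .
\]
Let $\delta\to0$ and then $\tau\to t$.

We can now finish the proof. The model has the limiting ensemble
$\rho\propto e^{\kappa|p|}\psi$. Use (\ref{low}) with $t=a$, and (\ref{up}) with
$t=\kappa$, which is trivial if $\kappa=0$. The result is
\[
\rho(B_s)\ge\exp\big[(\kappa s-\tfrac13a^3-\tfrac16\kappa^3-o(1))/\epsilon\big].
\]
By (\ref{id}) this matches the upper bound when $\kappa\le a$.

If $\kappa>a$, use the estimates the other way around. By (\ref{up}) with $t=a$,
\[
\int_{|p|\le s/\epsilon}e^{\kappa|p|}\psi\le e^{(\kappa-a)s/\epsilon}\int e^{a|p|}\psi
\le\exp\big[(\kappa s-\tfrac13a^3+o(1))/\epsilon\big].
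\]
By (\ref{low}) with $t=\kappa$, the total weight is at least
$\exp[(\kappa^3/6-o(1))/\epsilon]$. The right side of (\ref{id}) is positive, so
$1-\rho(B_s)\to0$. \qed

\subsection{What the threshold means}

If the number of observers varies about as slowly as the number of black holes,
then $\kappa$ is of order $\epsilon$, and the choice of weight does not affect the
leading exponent. To overturn the prediction for $s=1/2$, the number of observers
must change by a factor of at least $e$ in a single mutation. The reason for the
disparity is that $F$ enters the weight of a lineage once for each ancestor, while
$w$ enters only once.

{\bf H3} excludes weights that vanish. If we also condition on a set of universes
fit for life, of probability $\pi$, our bounds are at worst divided by $\pi$. This
costs little if CNS does what it was proposed to do, which is to make $\pi$ of
order one.

\section{What heavy neutron stars imply}

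The chief prediction of \cite{alt} was an upper mass limit for neutron stars below
$1.6M_\odot$; see also \cite{blr}. The pulsar J0740+6620 has a mass of
$2.08\pm0.07M_\odot$\cite{fonseca}. We can now ask how much this counts against
CNS.

I take over two premises from \cite{alt}, without trying to establish them. The
first is that $F$ is dominated by stellar remnants. The second is that a lighter
strange quark would bring the upper mass limit down to about $1.5M_\odot$, leaving
the formation of massive stars unchanged.

Karim et al.\cite{karim} estimate, very approximately, that $19.6\%$ of core
collapses leave black holes. In the birth mass function of You et al.\cite{you},
$16\%$ of neutron stars are born above $1.65M_\odot$\cite{mh}. If only these were
converted to black holes, $F$ would rise by a factor
\[
1+\frac{0.16\times0.804}{0.196}\approx1.66>e^{1/2}.
\]
This is a rough estimate, so I give results for $s=0.2$ as well as $s=0.5$.

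The table follows from Corollary \ref{fid} and (\ref{AJ}), using
$\sum_{i\le k}\sqrt i\le\frac23(k+1)^{3/2}$. The value $d=35$ is the count of
parameters in \cite{alt}. Each row holds also for all smaller $\epsilon$ and
$\kappa$.

\begin{center}
\begin{tabular}{ccccccc}
$d$ & $s$ & $\epsilon$ & $\kappa$ & $k$ & $J_k$ exceeds & $\rho(B_s)$ is below\\
\hline
35 & 0.5 & 0.001 & 0.01 & 600 & 123 & $10^{-53}$\\
35 & 0.5 & 0.002 & 0.01 & 230 & 29 & $3\times10^{-13}$\\
35 & 0.5 & 0.003 & 0.01 & 100 & 8 & $4\times10^{-4}$\\
35 & 0.2 & 0.0005 & 0.01 & 350 & 24 & $4\times10^{-11}$\\
1 & 0.5 & 0.01 & 0 & 80 & 18 & $2\times10^{-8}$
\end{tabular}
\end{center}

The last row applies if the strange quark mass $x$ decouples from the other
parameters $y$. By this I mean that $F$, $N_0$ and the mutation law all factorize,
and that $w$ depends only on $y$. The distribution of $x$ in each generation is
then that of a one parameter model with $\kappa=0$, however strongly $w$ depends
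on $y$.

Thus, granted the premises and $s=0.5$, the limiting ensembles of Corollary
\ref{fid} with $\kappa\le0.01$ are excluded if a unit mutation never changes $F$ by
more than $0.2\%$. In the decoupled case the figure is $1\%$. In this regime one
improvable parameter is enough, and neither a trade for fidelity nor an unknown
peak elsewhere in the landscape can account for it.

\section{Conclusions}

The main points of the argument are these.

\begin{itemize}
\item The prediction $\cal S$ can be replaced by an inequality, (\ref{bound}),
which holds for every landscape, mutation law, observer weight and cutoff obeying
{\bf H1}--{\bf H4}. It assumes neither equilibrium nor special initial conditions.

\item For limiting ensembles the significance level of the resulting test is
$\exp[-(I(s,\kappa)+o(1))/\epsilon]$, and the exponent is exact.

\item CNS does need an assumption of typicality. But for small mutations its
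prediction holds for every weighting of observers with $\kappa<\sqrt{2s}$, and can
be reversed when $\kappa>\sqrt{2s}$.

\item On the astrophysical premises of \cite{alt}, heavy neutron stars rule out
the limiting ensembles considered here when the mutations are very small.
\end{itemize}

This is not an unconditional refutation of CNS. The results do not cover biased
mutations, rare large jumps, or a fitness that is infinite, as it would be if black
holes nucleated forever in de Sitter space\cite{vilenkin}. A defender of the theory
may take one of these options, dispute the astrophysics, or hold that the ensemble
is young or that $\epsilon$ or $\kappa$ is not small. Each of these is a definite
physical claim, and the bounds above say how far it would have to be taken.

\end{document}
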